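\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}

\newcommand{\N}{\mathcal{N}_1}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NE}{\operatorname{NE}}
\newcommand{\Exc}{\operatorname{Exc}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1.} \emph{#2}}

\title[Lefschetz defect 3 and conic bundles]{A short proof of the characterization of Lefschetz defect 3 by conic bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Montero and Romano proved that a Fano $4$-fold which is not a product of two del Pezzo surfaces has Lefschetz defect $3$ exactly when it carries a conic bundle of relative Picard number $3$. We give a short proof of both implications, valid in every dimension $n\geq 3$, from general results of Mori theory. It uses no classification of Fano $3$-folds or of Fano bundles, and it assumes neither Casagrande's structure theorem for the Lefschetz defect nor Romano's for conic bundles.
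\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a complex Fano manifold of dimension $n\geq 3$, and let $\N(X)$ be its space of real one-cycles up to numerical equivalence, of dimension $\rho_X$. The curves lying in a closed subset $Z\subset X$ span a subspace $\N(Z,X)\subset \N(X)$. For a prime divisor $D$ put $\delta(D):=\codim \N(D,X)$. The \emph{Lefschetz defect} of $X$, defined by Casagrande \cite{Cas12}, is
\[
\delta_X:=\max\{\delta(D)\mid D\subset X \text{ a prime divisor}\}.
\]
A \emph{conic bundle} on $X$ is a contraction $f\colon X\to Y$ all of whose fibers have dimension one. The two notions are related as follows.

\begin{theo}\label{main}
Let $X$ be a Fano manifold of dimension $n\geq 3$ which is not of the form $S\times T$ with $S$ a del Pezzo surface. Then $\delta_X=3$ if and only if there is a conic bundle $f\colon X\to Y$ with $\rho_X-\rho_Y=3$.
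\end{theo}

For $n=4$ the factor $T$ would be a del Pezzo surface as well, so this is the main theorem of Montero and Romano \cite[Theorem 1.1]{MR}. Their proof has three layers. The existence of $f$, and the bound $\delta_X\leq 3$, are taken from the long proof of \cite[Theorem 1.1]{Cas12}. Given $f$, a theorem of Romano \cite[Theorem 4.2]{Rom} says that $Y$ is Fano and has a smooth $\PP^1$-fibration. Finally, the possible $Y$ and the discriminant of $f$ are determined from the lists of Szurek--Wi\'sniewski \cite{SW} and Mori--Mukai \cite{MM}.

The last layer can now be replaced, in any dimension, by a lemma of Casagrande, Romano and Secci on disjoint divisors in smooth $\PP^1$-fibrations \cite[Lemma 2.5]{CRS} (see also \cite[\S 2.2]{Cas26}). That route still needs the first two layers. The description of all Fano manifolds with $\delta_X=3$ in \cite{CRS} also starts from \cite{Cas12}.

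Here none of the three layers is assumed. We deduce Theorem \ref{main} from two statements, both proved in full.

\begin{prop}\label{lower}
Let $X$ be a Fano manifold and $f\colon X\to Y$ a conic bundle with $r:=\rho_X-\rho_Y\geq 3$. Then $\delta_X\geq r$.
\end{prop}

The second statement is due to Casagrande \cite[Theorem 1.1 and its proof]{Cas12}; our contribution is the short proof.

\begin{prop}\label{upper}
Let $X$ be a Fano manifold with $\delta_X\geq 3$. Then either $X\cong S\times T$ with $S$ a del Pezzo surface and $\rho_S=\delta_X+1$, or $\delta_X=3$ and there is a conic bundle $f\colon X\to Y$ with $\rho_X-\rho_Y=3$.
\end{prop}

\subsection*{Methods and outline of the article}

Section \ref{prel} lists the general results we use and reproves three known tools. The main one is Casagrande's construction of disjoint ruled divisors from a Mori program for $-D$.

Section \ref{results} proves Proposition \ref{lower} and deduces Theorem \ref{main}. As in \cite{Rom}, a ruled divisor dominating $Y$ gives a fibration of $Y$ in curves. We then look only at its \emph{general} fiber, whose preimage in $X$ is a del Pezzo surface. On this surface we pick a $(-1)$-section that avoids a prescribed vertical divisor $E_1\subset X$. A curve of anticanonical degree one cannot break, so these sections sweep out a divisor disjoint from $E_1$, and this gives $\delta(E_1)\geq r$. We never need to know that the fibration is smooth, that $Y$ is Fano, or what the discriminant is.

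Section \ref{large} proves Proposition \ref{upper}. The broad plan is that of \cite[\S 3]{Cas12}: run a second program starting from a divisor produced by the first, and then either exclude flips by means of a ruling (see also \cite[\S 5]{Cas14}) or construct two projections. The argument is short for two reasons. Lemma \ref{compare} relates the two programs in a few lines, so two programs always suffice. And once the projection $\pi\colon X\to S$ is found, the other projection is defined by $-K_X+\pi^*K_S$, so no structure theory of del Pezzo fibrations is required.

\section{Preliminaries}\label{prel}

\subsection{Notations and conventions}

Throughout, $X$ is a complex Fano manifold of dimension $n\geq 3$. A \emph{contraction} is a projective surjective morphism with connected fibers onto a normal variety. Curves are irreducible and reduced, and the \emph{degree} of a curve or of a one-cycle is its anticanonical degree.

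For a divisor $D$, we write $D^\perp\subset\N(X)$ for its orthogonal. We say that $D$ is \emph{trivial on} a subspace $L$ if $L\subset D^\perp$, and trivial on a closed set $Z$ if $D\cdot C=0$ for every curve $C\subset Z$. Suppose that $D$ is effective. Then $D$ is trivial on every closed set disjoint from it. It is not trivial on a positive-dimensional subvariety that it meets without containing.

An \emph{exceptional bundle} $(E,e)$ is a smooth prime divisor $E\subset X$ with a $\PP^1$-bundle structure whose fiber $e$ satisfies $E\cdot e=-1$. By adjunction $e$ has degree one.

We use the following general results.

\begin{enumerate}
\item[(M1)] The cone $\NE(X)$ is spanned by finitely many classes of curves, and each of its faces has a contraction $\pi$. One has $R^1\pi_*\OO_X=0$. An effective divisor which is trivial on the face is the pullback of an effective Cartier divisor \cite[Theorem 3.7]{KM}. Moreover $X$ is simply connected \cite{Deb}.

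\item[(M2)] (Ando, Wi\'sniewski; see \cite[Theorem 4.1]{AW}.) Let $U\to V$ be a nontrivial $K$-negative contraction of a smooth quasi-projective variety, with fibers of dimension at most one. Then $V$ is smooth, and the map is either the blow-up of a smooth center of codimension two or a flat family of plane conics.

\item[(M3)] (\cite[Lemma 1.1]{Ish}.) Consider an elementary birational $K$-negative contraction of a terminal projective variety, with fibers of dimension at most one. Every contracted curve meeting the smooth locus has degree at most one.

\item[(M4)] (The MMP with scaling \cite{BCHM}; see \cite[Proposition 2.4]{Cas12}.) For every prime divisor $D\subset X$ there is a sequence
\[
X=X_0\dashrightarrow X_1\dashrightarrow\cdots\dashrightarrow X_k
\]
of $\mathbb{Q}$-factorial terminal projective varieties, with extremal rays $R_i$ of $X_i$ such that $-K_{X_i}\cdot R_i>0$ and $D_i\cdot R_i>0$. Here $D_i$ is the transform of $D$, and is a prime divisor. Let $\varphi_i$ be the contraction of $R_i$. For $i<k$ the step $X_i\dashrightarrow X_{i+1}$ is $\varphi_i$ if this is divisorial, and its flip if it is small. The last contraction $\varphi_k\colon X_k\to Y$ is of fiber type.

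\item[(M5)] (The negativity lemma \cite[Lemmas 3.38 and 3.39]{KM}; see \cite[Lemma 3.8]{Cas09}.) In such a step, the degree of a curve not contained in $\Exc(\varphi_i)$ does not decrease. It increases if the curve meets $\Exc(\varphi_i)$.
\end{enumerate}

\subsection{Lefschetz defect}

The first lemma collects elementary properties of ruled divisors; compare \cite[\S 3.1]{Cas12} and \cite[Lemma 2.5]{CRS}.

\begin{lemm}\label{ruled}
Let $(B,b)$ be an exceptional bundle and $D$ an effective divisor with $D\cdot b>0$.
\begin{itemize}
\item[(a)] If a closed set $Z\subset B$ meets every fiber, for instance if $Z=B\cap D$, then $\N(B,X)=\RR[b]+\N(Z,X)$.
\end{itemize}
Let $D'$ be an effective divisor which meets $B$ and is disjoint from $D$.
\begin{itemize}
\item[(b)] We have $D'\cdot b>0$. For every effective divisor $D''$ disjoint from $D$ there is $\lambda\geq 0$ such that $D''-\lambda D'$ is trivial on $B$.
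\item[(c)] A curve in $B$ disjoint from $D'$ is numerically proportional to a curve in $B\cap D$.
\item[(d)] Every curve in $B$ is numerically equivalent to $\lambda b+\mu C$, where $\lambda,\mu\geq 0$ and $C$ is a curve with $D\cdot C\leq 0$.
\end{itemize}
\end{lemm}

\begin{proof}
Every curve in the base of $B$ is the image of a curve in $Z$, and the pushforward from $\N(B)$ to the base has kernel $\RR[b]$. This gives (a).

Both $D'$ and $D''$ are trivial on $B\cap D$. By (a), each is determined on $\N(B,X)$ by its intersection with $b$. These intersections are nonnegative, because $b$ meets $D$ and so lies in neither divisor. As $D'$ is not trivial on $B$, we get (b).

For (c) and (d), let $\Gamma\subset B$ be a curve, which we may assume is not a fiber. Pull $B$ back to the normalization of the image of $\Gamma$ in the base. This gives a ruled surface $\nu\colon\Sigma\to B$. Choose curves $C\subset\nu^{-1}(D)$ and $C'\subset\nu^{-1}(D')$. They are disjoint, and neither is a fiber. Since $\rho_\Sigma=2$, all effective divisors disjoint from $C'$, including $\nu^*D$, are proportional to $C$. This proves (c). By the Hodge index theorem one of $C,C'$ has nonpositive square. That curve and a fiber span the cone of curves of $\Sigma$, and $\nu^*D$ is nonpositive on that curve. This proves (d).
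\end{proof}

The next proposition and its method come from \cite[Lemma 3.9]{Cas09} and \cite[Proposition 2.5]{Cas12}; see also \cite[Lemma 2.7]{Rom}.

\begin{prop}\label{system}
Let $D\subset X$ be a prime divisor. There are pairwise disjoint exceptional bundles $(E_1,e_1),\dots,(E_s,e_s)$ with $D\cdot e_j>0$, such that
\[
P:=\N(D,X)+\RR[e_1]+\dots+\RR[e_s]
\]
has codimension at most one in $\N(X)$.
\end{prop}

\begin{proof}
Run a program as in (M4). Let $U_i\subset X_i$ be the open set untouched by the first $i$ steps, so that $U_0=X$ and $U_{i+1}\cong U_i\smallsetminus\Exc(\varphi_i)$. We regard $U_i$ also as an open subset of $X$. Its complement in $X_i$ has codimension at least two. This complement lies in $D_i$, because the transform of $D$ meets every contracted curve and is negative on every flipped curve. By (M5), a curve meeting both $U_i$ and its complement has degree greater than one.

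Call a step $i<k$ \emph{finite} if $\varphi_i$ contracts no curve of $D_i$. Then the fibers of $\varphi_i$ have dimension at most one, since $D_i$ is $\varphi_i$-ample. Every contracted curve meets $U_i$, has degree at most one by (M3), and therefore lies in $U_i$. By (M2), $\Exc(\varphi_i)\subset U_i$ is an exceptional bundle and $\varphi_i$ is its blow-down. Let $(E_j,e_j)$ be the bundles given by the finite steps. They are pairwise disjoint, and $D\cdot e_j>0$.

Let $H$ be a $\mathbb{Q}$-divisor trivial on $P$, with transforms $H_i$ on $X_i$. Suppose that $H_i$ is trivial on $D_i$ for some $i<k$, as it is for $i=0$. The ray $R_i$ contains either a curve of $D_i$ or some $e_j\subset U_i$, so $H_i\cdot R_i=0$. Hence $H_i$ and $H_{i+1}$ are pulled back from the same divisor on the target of $\varphi_i$, and $H_{i+1}$ is trivial on $D_{i+1}$. By induction $H_k$ is trivial on $D_k$. If moreover $H_k\cdot R_k=0$, then $H_k$ comes from $Y=\varphi_k(D_k)$, so $H_k\equiv 0$ and, going backwards, $H\equiv 0$. Thus $H\mapsto H_k\cdot R_k$ is injective on the annihilator of $P$, and $\codim P\leq 1$.
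\end{proof}

A collection $(E_j,e_j)_{j\leq s}$ obtained by this construction will be called a \emph{system for $D$}, and $P$ its \emph{span}. Each $E_j$ meets $D$ and is different from $D$. Note that
\begin{equation}\label{count}
s+\codim P\geq\delta(D).
\end{equation}

\subsection{Fano conic bundles}

We need only the following well-known description of the reducible divisors of a conic bundle; compare \cite[Propositions 3.4 and 3.5]{Rom}.

\begin{lemm}\label{conic}
Let $f\colon X\to Y$ be a conic bundle and $r=\rho_X-\rho_Y$. There are pairwise disjoint prime divisors $A_1,\dots,A_{r-1}\subset Y$ such that $f^*A_i=E_i+\hat E_i$, where $(E_i,e_i)$ and $(\hat E_i,\hat e_i)$ are exceptional bundles, $e_i+\hat e_i$ is a fiber of $f$, and $\hat E_i\cdot e_i=1$.
\end{lemm}

\begin{proof}
By (M2), $Y$ is smooth and the fibers are plane conics. Let $A_1,\dots,A_m$ be the prime divisors with reducible preimage, and write $f^*A_i=E_i+\hat E_i$. A divisor which is trivial on a general fiber is linearly equivalent to a vertical one. So $K_X$, the $E_i$ and the pullbacks from $Y$ span all divisor classes over $\mathbb{Q}$, and $m\geq r-1$.

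For a general fiber $e_i+\hat e_i$ over $A_i$ we have $E_i\cdot\hat e_i=-E_i\cdot e_i>0$. Hence $e_i\not\equiv\hat e_i$, and no fiber over $A_i$ is a double line. Near the node of a fiber, $X$ is given analytically by $uv=h$, where $h$ is a local equation of the discriminant. Since $X$ is smooth, $dh\neq 0$ there. Therefore $A_i$ is a smooth connected component of the discriminant, and $E_i,\hat E_i$ are $\PP^1$-bundles over $A_i$ crossing transversally along a section.
\end{proof}

\section{Main results}\label{results}

The following lemma serves in both directions of Theorem \ref{main}.

\begin{lemm}\label{horizontal}
Let $(E,e)$ and $(E',e')$ be exceptional bundles, and let $\hat E,\hat E'$ be prime divisors with $\hat E\cdot e>0$ and $\hat E'\cdot e'>0$. Assume that $E\cup\hat E$ is disjoint from $E'\cup\hat E'$. Then every system for $E$ has a member $(G,g)$ which meets $E'\cup\hat E'$ and satisfies $G\cdot e>0$.
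\end{lemm}

\begin{proof}
The divisors $E'$ and $\hat E'$ are trivial on $E$. Their classes are independent, since they are effective and have opposite signs on $e'$. The span of the system has codimension at most one, so one of the two, call it $D$, satisfies $D\cdot g\neq 0$ for some member $(G,g)$. As $g$ meets $E$, it does not lie in $D$, and $D\cdot g>0$.

By Lemma \ref{ruled}(b), $\hat E-\lambda E$ is trivial on $G$ for some $\lambda\geq 0$. This divisor is positive on $e$, so $G$ contains no fiber of $E$. Since $G$ meets $E$, we get $G\cdot e>0$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{lower}}]
We use the notation of Lemma \ref{conic}. Put $F_i:=f^*A_i$, and let $\ell$ be a general fiber of $f$.

\step{1}{There is a contraction $\xi\colon Y\to T$ whose fibers have dimension one and meet both $A_1$ and $A_2$.}

Lemma \ref{horizontal} gives an exceptional bundle $(G,g)$ meeting $F_2$, with $E_1\cdot g>0$ and $G\cdot e_1>0$. As $G\neq\hat E_1$, we have $F_1\cdot g>0$ and $G\cdot\ell=G\cdot(e_1+\hat e_1)>0$. So $f(G)=Y$, and $F_2\cdot g>0$ by Lemma \ref{ruled}(b).

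Choose an extremal ray $R$ of $\NE(Y)=f_*\NE(X)$ with $A_1\cdot R>0$. It contains the image of a curve in $G$. Apply Lemma \ref{ruled}(d) to this curve, with $D=F_1$ and $D'=F_2$. The coefficient of $g$ must be positive, so $[f_*g]\in R$ by extremality. In particular $A_2\cdot R>0$.

The contraction of the face $\NE(X)\cap f_*^{-1}(R)$ factors as $\xi\circ f$, where $\xi\colon Y\to T$ contracts exactly the curves in $R$. The curves $f(g)$ cover $Y$, so $\xi$ is of fiber type. A fiber of dimension at least two would contain a curve of $A_1$. This is impossible, because $A_2\cdot R>0$ and $A_1\cap A_2=\emptyset$.

\step{2}{A general fiber of $\xi$ is the image of a curve $b\subset X$ with}
\begin{equation}\label{line}
-K_X\cdot b=1,\qquad E_1\cdot b=0,\qquad F_2\cdot b>0.
\end{equation}

A general fiber $S$ of $\xi\circ f$ is a del Pezzo surface, and $f$ restricts to a conic bundle $S\to f(S)\cong\PP^1$. The curve $f(S)$ meets each of $A_1,A_2$ in a nonempty finite set. Contract one component of every singular fiber of $S$, choosing over $A_1$ the components that lie in $E_1$. The result is a ruled del Pezzo surface, hence $\PP^1\times\PP^1$ or $\mathbb{F}_1$. In the first case, change the choice in one fiber over $A_2$; this elementary transformation yields $\mathbb{F}_1$.

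The negative section of $\mathbb{F}_1$ contains none of the blown-up points, since $S$ has no curve of square less than $-1$. Its preimage $b\subset S$ is thus a $(-1)$-curve, disjoint from $E_1$ and mapping onto $f(S)$. It satisfies \eqref{line}.

\step{3}{We have $\delta(E_1)\geq r$.}

Effective one-cycles of degree one are irreducible and reduced, and they form a projective family. Hence the union $Z$ of all curves satisfying \eqref{line} is closed. If such a curve met $E_1$, it would lie in $E_1$ and so miss $F_2$. Therefore $Z\cap E_1=\emptyset$. By Step 2 we have $f(Z)=Y$, so $Z$ contains a prime divisor $B$ with $B\cdot\ell>0$.

The $r$ divisors $B,F_2,E_2,\dots,E_{r-1}$ are disjoint from $E_1$, hence trivial on it. Their classes are independent, as one sees by intersecting a relation first with $\ell$ and then with $e_2,\dots,e_{r-1}$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
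Since $X$ has no del Pezzo surface as a factor, Proposition \ref{upper}, proved in the next section, gives $\delta_X\leq 3$. It also gives the required conic bundle when $\delta_X=3$. Conversely, such a conic bundle forces $\delta_X\geq 3$ by Proposition \ref{lower}, so $\delta_X=3$.
\end{proof}

\section{Case of $\delta_X\geq 3$}\label{large}

It remains to prove Proposition \ref{upper}. We first show how a system produces a conic bundle. Part (a) below, and the idea of degenerating a general fiber, are from \cite[Lemma 2.8]{Cas12}.

\begin{lemm}\label{regular}
Let $(E_j,e_j)_{j\leq s}$ be a system for $D$ whose span $P$ is a hyperplane.
\begin{itemize}
\item[(a)] There are prime divisors $\hat E_j$ with $\hat E_j\cdot e_j>0$ such that the sets $E_j\cup\hat E_j$ are pairwise disjoint.
\item[(b)] Assume that $s\geq 2$, that $(D,d)$ is an exceptional bundle, and that $E_j\cdot d>0$ for some $j$. Then there is a conic bundle $f\colon X\to Y$ with $\rho_X-\rho_Y=s+1$. It contracts the $e_j$, maps the $E_j$ onto pairwise disjoint divisors, and maps $D$ onto $Y$.
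\end{itemize}
\end{lemm}

\begin{proof}
We keep the notation of the proof of Proposition \ref{system}, and write $\psi\colon X\dashrightarrow X_k$ and $\varphi=\varphi_k$. Take $H$ with $H^\perp=P$. Then $H_k$ is trivial on $D_k$ but not on $R_k$. So $\varphi$ is finite on $D_k$, and its fibers have dimension one. A general fiber $\ell$ lies in $U_k$ and has degree two. Seen in $X$, it satisfies $E_j\cdot\ell=0$ and $[\ell]\notin P$.

Fix $j$ and a point $x\in E_j$. Choose $x'\in X_k$ such that $(x,x')$ lies in the closure of the graph of $\psi$. In this closure, let $\ell$ specialize to a cycle through $(x,x')$. Its projections are connected effective cycles $\Lambda\ni x$ in $X$ and $\Lambda'\ni x'$ in $X_k$. Both are numerically equivalent to $\ell$, and they agree on $U_k$. The support of $\Lambda'$ is a whole fiber of $\varphi$, because an equidimensional morphism onto a normal variety is universally open.

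By Lemma \ref{ruled}(a) we have $\N(E_j,X)\subset P$, so $\Lambda\not\subset E_j$. Hence some component $C\not\subset E_j$ of $\Lambda$ has $E_j\cdot C>0$. As $E_j\cdot\Lambda=0$ and $\Lambda$ has degree two, $\Lambda=C+C'$ with $C'\subset E_j$. No component of $\Lambda'$ lies in $D_k$, so each one meets $U_k$. It follows that $\Lambda'$ is the transform of $C$.

Along the program the degree of $C$ therefore goes from one to two. The blow-down of $E_j$ alone raises it by $E_j\cdot C$. By (M5), $E_j\cdot C=1$ and the transforms of $C$ avoid the exceptional loci of all the other steps. Thus $C$ meets a single fiber $e$ of $E_j$, and over a neighborhood of $\Lambda'$ the map $\psi$ is just the blow-down of $E_j$. In particular $x\in C\cup e$, and so $x\in e$.

Since $x$ was arbitrary, no other step touches $E_j$ or its images. Let $Z_j\subset D_k$ be its image in $X_k$, of dimension $n-2$. Every fiber of $\varphi$ through $Z_j$ is one of the curves $\Lambda'$, so it is irreducible and misses the other $Z_i$. Hence the $A_j:=\varphi(Z_j)$ are pairwise disjoint prime divisors. The transforms $\hat E_j$ of the prime divisors $\varphi^{-1}(A_j)\supset Z_j$ satisfy (a).

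For (b), say that $E_1\cdot d>0$. Suppose that some step $i<k$ is not finite, and take the first one. Then $X\to X_i$ is the blow-down of some of the $E_j$, and $\Exc(\varphi_i)$ misses the images of all the $E_j$. So $R_i$ contains the image of a curve $\Gamma\subset D$ disjoint from $E_2$. By Lemma \ref{ruled}(c), $\Gamma$ is numerically proportional to a curve in $D\cap E_1$. The image of the latter in $X_i$ is a curve in $R_i$, so it lies in $\Exc(\varphi_i)$, a contradiction.

All steps are therefore finite, and $\psi$ is the blow-down of $E_1,\dots,E_s$. As $\varphi$ is finite on the $Z_j$, the morphism $f=\varphi\circ\psi$ is a conic bundle with the stated properties.
\end{proof}

We now turn to divisors computing $\delta_X$. The following dimension count is also Casagrande's \cite[\S 3.1]{Cas12}.

\begin{lemm}\label{core}
Let $\delta(D)=\delta_X$, and let $(E_j,e_j)_{j\leq s}$ be a system for $D$ with $s\geq 2$. Then $\delta(E_j)=\delta_X$ for all $j$. If $s\geq 3$, the space $L:=\N(D\cap E_j,X)$ does not depend on $j$ and has codimension $\delta_X+1$, and for all $j$
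\[
L=\N(D,X)\cap E_j^\perp=\N(E_j,X)\cap E_j^\perp,\qquad \N(E_j,X)=L\oplus\RR[e_j].
\]
\end{lemm}

\begin{proof}
Let $i\neq j$. The divisor $E_i$ is trivial on $D\cap E_j$ but not on $D$. With Lemma \ref{ruled}(a) this gives
\begin{align*}
\rho_X-\delta_X\leq\dim\N(E_j,X)&\leq 1+\dim\N(D\cap E_j,X)\\
&\leq 1+\dim\bigl(\N(D,X)\cap E_i^\perp\bigr)=\rho_X-\delta_X.
\end{align*}
So equality holds throughout, and $\N(D\cap E_j,X)=\N(D,X)\cap E_i^\perp$ whenever $i\neq j$. If $s\geq 3$, these spaces all coincide. The rest follows from $E_j\cdot e_j=-1$.
\end{proof}

When $s\geq 3$ we call $L$ the \emph{core} of the system. The next lemma compares two consecutive systems.

\begin{lemm}\label{compare}
Let $\delta(D)=\delta_X$, and let $(E_j,e_j)_{j\leq s}$ be a system for $D$ with $s\geq 3$ and core $L$. Put $(E,e):=(E_1,e_1)$, and let $(G_j,g_j)_{j\leq t}$ be a system for $E$. Then $G_j\cdot e>0$ for all $j$. If $t\geq 3$, the core of the second system is also $L$.
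\end{lemm}

\begin{proof}
Let $(G,g)$ be any member of the second system. Suppose first that $G$ misses $E_2$ or $E_3$. Then $L\subset G^\perp$. As $G$ is not trivial on $\N(E,X)=L\oplus\RR[e]$, we get $G\cdot e>0$.

Suppose instead that $G$ meets both. We apply Lemma \ref{ruled}(b) twice on $G$. From $E\cdot g>0$ we get $E_3\cdot g>0$, and from this we get that some $E-\lambda E_2$ is trivial on $G$. So $E$ is trivial on $E\cap G$, that is, $\N(E\cap G,X)\subset L$. In particular $G$ contains no fiber of $E$, and again $G\cdot e>0$.

If $t\geq 3$, the second core is $\N(E,X)\cap G^\perp=\N(E\cap G,X)$. It contains $L$ in the first case and is contained in $L$ in the second. The two cores have the same dimension, so they are equal.
\end{proof}

\begin{lemm}\label{product}
In the situation of Lemma \ref{compare}, assume that $t\geq 3$. Then $X\cong S\times T$, where $S$ is a del Pezzo surface with $\rho_S=\delta_X+1$.
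\end{lemm}

\begin{proof}
By Lemmas \ref{core} and \ref{compare}, the divisors $E$ and $G_j$ are trivial on $L=\N(E\cap G_j,X)$. Moreover $\N(E,X)=L\oplus\RR[e]$ and $\N(G_j,X)=L\oplus\RR[g_j]$. Note that $\delta(G_1)=\delta_X\geq 2$, since $G_2$ and $G_3$ are independent and trivial on $G_1$.

\step{1}{There is a contraction $\pi\colon X\to S$ onto a surface with $\ker\pi_*=L$.}

A curve $\Gamma\subset E$ has class $\lambda[e]$ modulo $L$. Here $\lambda\geq 0$: otherwise $G_1\cdot\Gamma<0$, which forces $\Gamma\subset E\cap G_1$ and $\lambda=0$. The same holds for curves in $G_j$, with $g_j$ in place of $e$. The divisor $N:=2E+G_1+\dots+G_t$ is positive on $e$ and on every $g_j$. Hence $N$ is nef, and a curve $\Gamma$ with $N\cdot\Gamma=0$ either has class in $L$ or misses $N$. In both cases $E\cdot\Gamma=G_j\cdot\Gamma=0$.

Let $P$ be the span of the second system. If $P=\N(X)$, put $F:=0$. Otherwise Lemma \ref{regular}(b) gives a conic bundle $f\colon X\to Y$ with $f(E)=Y$, and the divisors $F_j:=f^*(f(G_j))$ are pairwise disjoint. By Lemma \ref{ruled}(b), applied on $E$ with $D=G_3$, some $F_2-\lambda F_1$ is trivial on $E$. It comes from $Y$, so $F_2\equiv\lambda F_1$. Thus $F:=F_2$ is nef. It is trivial on $L$, since it misses $G_3$.

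The divisors $E,G_1,\dots,G_t$, together with $F$ when $F\neq 0$, have independent classes. Indeed, a relation $aE+\sum a_jG_j+a'F\equiv 0$ gives $a_j=aE\cdot g_j$. If $F\neq0$, it also gives $a=0$ on intersecting with a fiber of $f$. In either case the coefficients of these effective divisors have one sign, so they vanish. By \eqref{count} there are at least $\delta_X+1$ divisors in the list, so their common orthogonal is exactly $L$.

It follows that $N+F$ is nef and cuts out the face $L\cap\NE(X)$. Let $\pi\colon X\to S$ be its contraction. As $L$ is spanned by curves, $\ker\pi_*=L$ and $\rho_S=\delta_X+1>1$, so $\dim S\geq 2$. By (M1), $E$ and $G_1$ are pullbacks of effective Cartier divisors on $S$. These meet in the finite nonempty set $\pi(E\cap G_1)$, so $\dim S=2$.

\step{2}{Every prime divisor $B$ with $\pi(B)\neq S$ equals $\pi^*C$, where $C\subset S$ is a curve and a Cartier divisor.}

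It is enough to show that $B$ is trivial on $L$. Indeed, (M1) then gives $B=\pi^*C$ with $C$ effective and Cartier, and $C$ is prime because $B$ is. We may assume that $B\neq E$. Since $E=\pi^{-1}(\pi(E))$, there is a point $p\in\pi(E)\smallsetminus\pi(B)$. Every fiber of $E$ maps onto the curve $\pi(E)$, so it meets $Z:=\pi^{-1}(p)\subset E$. By Lemma \ref{ruled}(a), the inclusion $\N(Z,X)\subset L$ is an equality. As $B\cap Z=\emptyset$, the claim follows.

In particular $\pi$ contracts no divisor to a point, and every Weil divisor on $S$, including $K_S$, is Cartier.

\step{3}{Every extremal ray $R\not\subset L$ is spanned by the fiber of an exceptional bundle $(B,b)$ with $B=\pi^*C$, where $C=\pi_*b$ and $K_S\cdot C=-1$.}

The fibers of the contraction of $R$ are finite over $S$. They have dimension at most one, because a fiber dominating $S$ would give $\rho_S=1$. By (M2), the locus $B$ of $R$ is either $X$ or an exceptional bundle whose fiber $b$ spans $R$.

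Suppose that $\pi(B)=S$. Then $B$ meets every $G_j$ and lies in none, so $G_1\cdot R\geq 0$. If $G_1\cdot R=0$, a curve of $R$ lies in $G_1$ and $R\subset\N(G_1,X)\cap G_1^\perp=L$, which is excluded. So $G_1\cdot R>0$. If $B=X$, then $G_1$ dominates the target of the contraction of $R$, and $\delta(G_1)\leq 1$, which is false. If $B$ is a divisor, Lemma \ref{ruled}(b) shows that some $G_3-\lambda G_2$ is trivial on $B$. This divisor comes from $S=\pi(B)$, so it is numerically trivial. But its intersection with $g_3$ is $-1$, a contradiction.

Hence $B=\pi^*C$ as in Step 2. From $-1=B\cdot b=C\cdot\pi_*b$ we get $C^2=-1$ and $\pi_*b=C$. Push forward the sequence $0\to\pi^*\OO_S(-C)\to\OO_X\to\OO_B\to 0$. As $R^1\pi_*\OO_X=0$, we obtain $\pi_*\OO_B=\OO_C$, so $C$ is normal because $B$ is. Thus $C\cong\PP^1$ is a smooth Cartier divisor, $S$ is smooth along it, and $K_S\cdot C=-1$ by adjunction.

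\step{4}{Conclusion.}

By Step 3, the divisor $-K_X+\pi^*K_S$ is zero on the extremal rays outside $L$. It is positive on the other rays, so it is nef. Let $\sigma\colon X\to T$ be the contraction it defines. The morphism $(\pi,\sigma)\colon X\to S\times T$ is finite, since $-K_X$ is ample.

The curves $C$ of Step 3 span $\NE(S)=\pi_*\NE(X)$, so some effective combination of them is ample. Its pullback $H$ is effective and $\sigma$-ample. Every component of $H$ is ruled by curves that $\sigma$ contracts, so $\dim\sigma(H)\leq n-2$. By the negativity lemma \cite[Lemma 3.39]{KM}, $\sigma$ is not birational. Hence $H$ meets every fiber of $\sigma$, and $\dim T\leq n-2$. Therefore $(\pi,\sigma)$ is surjective.

A general fiber $S'$ of $\sigma$ is a smooth connected surface, finite over $S$, with $K_{S'}=K_X|_{S'}\equiv(\pi^*K_S)|_{S'}$. So the ramification divisor of $S'\to S$ is zero, and by purity this map is \'etale over the smooth locus $S_{\mathrm{reg}}$. By Step 2, the complement of $\pi^{-1}(S_{\mathrm{reg}})$ in $X$ has codimension at least two, so $\pi^{-1}(S_{\mathrm{reg}})$ is simply connected. As $\pi$ is proper with connected fibers, $S_{\mathrm{reg}}$ is simply connected too. Hence $S'\to S$ has degree one.

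Thus $(\pi,\sigma)$ is finite and birational onto a normal variety, so it is an isomorphism. Both factors are smooth and Fano because $X$ is.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{upper}}]
Choose a prime divisor $D$ with $\delta(D)=\delta_X$ and a system $(E_j,e_j)_{j\leq s}$ for it, with $s\geq 3$ if such a choice exists. In any case $s\geq 2$ by \eqref{count}, so $\delta(E_1)=\delta_X$ by Lemma \ref{core}. Let $(G_j,g_j)_{j\leq t}$ be a system for $E_1$; again $t\geq 2$.

If $t\geq 3$, then $s\geq 3$ by our choice, and Lemma \ref{product} gives the product decomposition.

If $t=2$, then \eqref{count} shows that $\delta_X=3$ and that the span of the second system is a hyperplane. We claim that $G_j\cdot e_1>0$ for some $j$. For $s\geq 3$ this is Lemma \ref{compare}. For $s=2$ the span of the first system is also a hyperplane, and the claim follows from Lemma \ref{regular}(a) and Lemma \ref{horizontal}. Now Lemma \ref{regular}(b), applied to the second system, gives a conic bundle $f\colon X\to Y$ with $\rho_X-\rho_Y=t+1=3$.
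\end{proof}

\begin{thebibliography}{BCHM}

\bibitem[AW]{AW} M. Andreatta and J. A. Wi\'sniewski, \emph{A view on contractions of higher dimensional varieties}, in Algebraic Geometry, Santa Cruz 1995, Proc. Sympos. Pure Math. 62, Part 1, Amer. Math. Soc., 1997, 153--183.

\bibitem[BCHM]{BCHM} C. Birkar, P. Cascini, C. D. Hacon and J. McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010), 405--468.

\bibitem[Cas09]{Cas09} C. Casagrande, \emph{On Fano manifolds with a birational contraction sending a divisor to a curve}, Michigan Math. J. 58 (2009), 783--805.

\bibitem[Cas12]{Cas12} C. Casagrande, \emph{On the Picard number of divisors in Fano manifolds}, Ann. Sci. \'Ec. Norm. Sup\'er. 45 (2012), 363--403.

\bibitem[Cas14]{Cas14} C. Casagrande, \emph{On some Fano manifolds admitting a rational fibration}, J. Lond. Math. Soc. 90 (2014), 1--28.

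\bibitem[Cas26]{Cas26} C. Casagrande, \emph{On the geometry of Fano varieties with Lefschetz defect 2}, arXiv:2608.26301.

\bibitem[CRS]{CRS} C. Casagrande, E. A. Romano and S. A. Secci, \emph{Fano manifolds with Lefschetz defect 3}, J. Math. Pures Appl. 163 (2022), 625--653; version including the corrigendum: arXiv:2201.02413.

\bibitem[Deb]{Deb} O. Debarre, \emph{Higher-Dimensional Algebraic Geometry}, Universitext, Springer, 2001.

\bibitem[Ish]{Ish} S. Ishii, \emph{Quasi-Gorenstein Fano 3-folds with isolated non-rational loci}, Compositio Math. 77 (1991), 335--341.

\bibitem[KM]{KM} J. Koll\'ar and S. Mori, \emph{Birational Geometry of Algebraic Varieties}, Cambridge Tracts in Math. 134, Cambridge Univ. Press, 1998.

\bibitem[MM]{MM} S. Mori and S. Mukai, \emph{Classification of Fano 3-folds with $B_2\geq 2$}, Manuscripta Math. 36 (1981), 147--162.

\bibitem[MR]{MR} P. Montero and E. A. Romano, \emph{A characterization of some Fano 4-folds through conic fibrations}, arXiv:1803.09129.

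\bibitem[Rom]{Rom} E. A. Romano, \emph{Non-elementary Fano conic bundles}, Collect. Math. 70 (2019), 33--50; arXiv:1605.07590.

\bibitem[SW]{SW} M. Szurek and J. A. Wi\'sniewski, \emph{Fano bundles of rank 2 on surfaces}, Compositio Math. 76 (1990), 295--305.

\end{thebibliography}

\end{document}
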